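\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\io}[1]{\left\|#1\right\|_{\infty\to1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title[Steklov eigenvalues and expander minors]{Steklov eigenvalues of graphs and expander minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a transfer principle that bounds the Steklov eigenvalues of an arbitrary graph in terms of its minors. Call a graph of bounded degree a $k$-expander if its $k$-th Laplacian eigenvalue is at least a fixed constant. Every graph $G$ with boundary $B$ and maximum degree $d_{\max}\geq1$ has a $k$-expander minor $H$ such that
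\[\sigma_k(G,B)\leq Cd_{\max}\frac{|H|\log|H|}{|B|},\]
and the logarithm can be omitted if $G$ is subcubic. Hence, in every minor-closed class, the best Steklov or Laplacian eigenvalue bound is given by the largest $k$-expander in the class. This holds up to one logarithm in general, and up to a universal constant for subcubic graphs. The result contains the genus bound of Zhan and Zhou, with a proof that uses no Riemannian geometry, and it gives new bounds for graphs with an excluded minor. The main tool is a self-avoiding random walk whose variance pays for the conductance lost when its trace is deleted.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The graph Steklov problem}
The classical Steklov eigenvalues of a compact manifold with boundary are the eigenvalues of its Dirichlet-to-Neumann operator. Their discrete counterparts were introduced in \cite{HM20,HHW17}. Let $G=(V,E)$ be a finite simple graph with $|G|$ vertices and maximum degree $d_{\max}$. We call $G$ \emph{subcubic} if $d_{\max}\leq3$. A \emph{boundary} of $G$ is any nonempty set $B\subseteq V$. The \emph{Steklov eigenvalues}
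\[0=\sigma_1(G,B)\leq\sigma_2(G,B)\leq\cdots\leq\sigma_{|B|}(G,B)\]
are the eigenvalues of the quadratic form
\[\varphi\longmapsto\min\Big\{\sum_{xy\in E}(f(x)-f(y))^2:\ f\in\R^V,\ f|_B=\varphi\Big\}\]
on $\R^B$. For $B=V$ they are the Laplacian eigenvalues $\lambda_k(G)$. We do not require $G$ to be connected. Throughout, $c$ and $C$ denote positive universal constants whose values may change, and logarithms are natural.

\subsection{Bounds from topology and from excluded minors}
Spielman and Teng \cite{ST07} proved that $\lambda_2(G)\leq8d_{\max}/|G|$ for planar graphs, and conjectured analogues for graphs of bounded genus and for graphs with no $K_h$ minor. Lin and Zhao \cite{LZ25} proved the planar bound for Steklov eigenvalues and asked for its extension to higher genus. Following work in \cite{Kel06,BLR10,KLPT11,AC18,SJ25}, the best known bounds are these:
\begin{itemize}
\item $\sigma_k(G,B)\leq Cd_{\max}(g+k)/|B|$ if $G$ has orientable genus $g$, by Zhan and Zhou \cite{ZZ26} and by Kolbe and Spalding-Jamieson \cite{KS26};
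\item $\sigma_k(G,B)\leq Cd_{\max}h^2k(\log h)^2/|B|$ if $G$ has no $K_h$ minor, by Kolbe and Spalding-Jamieson \cite{KS26}.
\end{itemize}
The first bound is sharp, and both of its proofs rest on a transfer to Riemannian surfaces and on Hassannezhad's theorem \cite{Has11}. The second is sharp up to the factor $(\log h)^2$, and its proof uses padded decompositions. These methods are tied to the two classes. The examples showing sharpness, however, are built from expanders in both cases. This suggests a general question.

\begin{problem}\label{prob}
Let $\cC$ be any minor-closed class of graphs. What is the smallest $s$ such that $\sigma_k(G,B)\leq s\,d_{\max}/|B|$ for all $G\in\cC$ and all $B$? Are expanders always the worst case?
\end{problem}

We solve this problem up to a universal constant for subcubic graphs, and up to one logarithm for all graphs.

\subsection{The main results}
Put $d_0=65\cdot10^{12}$ and $\alpha=10^{-8}d_0^{-3}$. We have not tried to optimize these values.

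\begin{definition}
{\rm Let $k\geq2$. A \emph{$k$-expander} is a graph $H$ with at least $k$ vertices, maximum degree at most $d_0$, and $\lambda_k(H)\geq\alpha$.}
\end{definition}

Thus a $2$-expander is an ordinary bounded-degree expander, and a disjoint union of $k-1$ of them is a $k$-expander. Our transfer principle passes from a graph to one of its own minors, and it needs no hypothesis on the structure of the graph.

\begin{theorem}\label{thm:principle}
There is a universal constant $C$ with the following property. Let $G$ be a graph with at least one edge, let $B$ be a boundary of $G$, and let $2\leq k\leq|B|$.
\begin{enumerate}[\rm(1)]
\item $G$ has a $k$-expander minor $H$ such that
\[\sigma_k(G,B)\leq Cd_{\max}\frac{|H|\log|H|}{|B|}.\]
\item If $G$ is subcubic, then it has a subcubic $k$-expander minor $H$ such that
\[\sigma_k(G,B)\leq C\frac{|H|}{|B|}.\]
\end{enumerate}
\end{theorem}

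For example, every subcubic graph with $n$ vertices and spectral gap $\lambda>0$, however small, has an expander minor with at least $c\lambda n$ vertices.

For a class $\cC$, let $\xi_k(\cC)$ be the supremum of $|H|$ over the $k$-expanders $H\in\cC$. Let $s_k(\cC)$ be the supremum of $\sigma_k(G,B)|B|/d_{\max}$ over all $G\in\cC$ with at least one edge and all $B$ with $|B|\geq k$. Write $\cC_3$ for the class of subcubic members of $\cC$.

\begin{theorem}\label{thm:main}
There are universal constants $c,C>0$ such that the following holds. Let $k\geq2$, and let $\cC$ be a minor-closed class containing a graph with at least $k$ vertices and at least one edge. Then
\begin{gather*}
c\,\xi_k(\cC)\leq s_k(\cC)\leq C\,\xi_k(\cC)\log\xi_k(\cC),\\
c\,\xi_k(\cC_3)\leq s_k(\cC_3)\leq C\,\xi_k(\cC_3).
\end{gather*}
Moreover, $\xi_k(\cC_3)\leq Ck\,\xi_2(\cC_3)$.
\end{theorem}

The lower bounds are attained with $B=V$, so the theorem also holds for Laplacian eigenvalues. It reduces eigenvalue bounds to a combinatorial question: how large can an expander in the class be? We give three applications, in each of which $2\leq k\leq|B|$.

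\begin{corollary}\label{cor:clique}
If $G$ has no $K_h$ minor, where $h\geq3$, then
\[\sigma_k(G,B)\leq Cd_{\max}\frac{h^2k\log(hk)}{|B|}.\]
If $G$ is also subcubic, then $\sigma_k(G,B)\leq Ch^2k/|B|$.
\end{corollary}

The first estimate improves the bound of \cite{KS26} when $\log k=o((\log h)^2)$, and in particular for the spectral gap. The second is sharp for all $h$ and $k$: take $k-1$ disjoint subcubic expanders, each with order $h^2$ vertices and fewer than $\binom h2$ edges.

\begin{corollary}\label{cor:sparse}
Let $F$ be a graph with $s=|V(F)|+|E(F)|\geq2$. If $G$ has no $F$ minor, then
\[\sigma_2(G,B)\leq Cd_{\max}\frac{s(\log s)^2}{|B|}.\]
If $G$ is also subcubic, then $\sigma_k(G,B)\leq Cks\log s/|B|$.
\end{corollary}

For sparse $F$ these bounds are almost linear in $|V(F)|$, whereas excluding $K_{|V(F)|}$ gives a quadratic bound. The second one is sharp when $F$ is a large square grid. Indeed, a cubic expander with $n$ vertices and logarithmic girth \cite{Mor94} has only $O(n/\log n)$ disjoint cycles.

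The last application shows that Theorem~\ref{thm:principle} contains the genus bound, for all degrees and with no logarithmic loss. The surface need not be orientable.

\begin{corollary}\label{cor:genus}
If $G$ has Euler genus $\gamma$, then $\sigma_k(G,B)\leq Cd_{\max}(\gamma+k)/|B|$.
\end{corollary}

We do not know whether the logarithm in Theorem~\ref{thm:principle}(1) can be removed, even when $d_{\max}=4$. Our argument for part~(2) uses the fact that a path entering a vertex has at most two ways to leave it.

The proof has three steps. We first find many disjoint connected sets, called hubs, whose Dirichlet-to-Neumann matrix behaves like the Laplacian of a weighted expander. This is in the spirit of the capacitor constructions of \cite{GNY04}. We then approximate that matrix by disjoint paths between the hubs. Finally, we discard the hubs at which the approximation is poor.

The second step is the central one. For part~(1) we sample paths independently and count their intersections, as in \cite{BLR10}. For part~(2) we use a walk that deletes each vertex it leaves. It is related to the harmonic explorer of Schramm and Sheffield \cite{SS05} and to the Laplacian random walk \cite{Law87}, but it puts a Neumann condition on its past. Martingales built from rank-one changes of a Laplacian were used to construct weighted minors by Li and Schild \cite{LS18}. The new ingredient is Lemma~\ref{lem:walk}, which bounds the energy lost by deleting the whole path in terms of the variance of its endpoint.

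Section~\ref{sec:2} collects the tools we need. Section~\ref{sec:3} constructs the hubs and Section~\ref{sec:4} constructs the paths. Theorem~\ref{thm:principle} is proved in Section~\ref{sec:5}, and Theorem~\ref{thm:main} and the corollaries in Section~\ref{sec:6}.

\section{Preliminaries}\label{sec:2}

We write $X\preceq Y$ if $Y-X$ is positive semidefinite, and $\lambda_k(X)$ for the $k$-th smallest eigenvalue of a symmetric matrix $X$. The indicator vector of $i$ is $\delta_i$, and $|\cdot|$ is the Euclidean norm of a vector. We fix the constant
\[\rho=10^{12},\qquad\text{so that }d_0=65\rho.\]

\subsection{Networks and Steklov eigenvalues}
A \emph{network} is a finite loopless multigraph $N$ with a nonempty set $T$ of \emph{terminals}. Its other vertices are called \emph{inner}. Let $L$ be its Laplacian, and put
\[\cE(f,f')=\sum_{xy\in E(N)}(f(x)-f(y))(f'(x)-f'(y)),\qquad\cE(f)=\cE(f,f).\]
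We add the network as a subscript when necessary. If $\theta:\R\to\R$ is nondecreasing and $1$-Lipschitz, then comparison edge by edge gives
\begin{equation}\label{eq:trunc}
\cE(\theta\circ f)\leq\cE(\theta\circ f,f).
\end{equation}

The \emph{harmonic extension} of $\varphi\in\R^T$ is the function $u$ that equals $\varphi$ on $T$, satisfies $Lu=0$ at inner vertices, and vanishes on components without terminals. It depends linearly on $\varphi$ and minimizes $\cE$ among all extensions. The \emph{Dirichlet-to-Neumann matrix} $\Lambda=\Lambda_N$ is the symmetric matrix with $\varphi^\top\Lambda\varphi=\cE(u)$. Its rows sum to zero, and
\begin{equation}\label{eq:green}
\cE(u,f)=\varphi^\top\Lambda\,f|_T\qquad\text{for every }f.
\end{equation}
Deleting edges or inner vertices decreases $\Lambda$ in the order $\preceq$. For $N=G$ and $T=B$ we have $\sigma_k(G,B)=\lambda_k(\Lambda)$.

Let $\omega_j$ be the harmonic extension of $\delta_j$. Then $\omega_j\geq0$ and $\sum_j\omega_j\leq1$. Moreover,
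\begin{equation}\label{eq:entries}
-\Lambda_{ij}=\sum_{e=ix}\omega_j(x)\quad(i\neq j),\qquad
2\Lambda=\sum_{i\neq j}(-\Lambda_{ij})(\delta_i-\delta_j)(\delta_i-\delta_j)^\top.
\end{equation}
The first sum is over the edges at $i$, and the second is over ordered pairs of terminals. In particular $\Lambda\preceq2\max_i\Lambda_{ii}\cdot I$.

Suppose that the component of $x$ contains a terminal. If $x$ is inner, the \emph{Green function} $\Gamma(x,\cdot)$ vanishes on $T$ and on the other components, and satisfies $L\Gamma(x,\cdot)=\delta_x$ at inner vertices. If $x\in T$, we set $\Gamma(x,\cdot)=0$. We have $\cE(\Gamma(x,\cdot),f)=f(x)$ whenever $f|_T=0$. Hence $\Gamma$ is symmetric, and the maximum principle gives $0\leq\Gamma(x,y)\leq\Gamma(x,x)$.

By the Courant--Fischer theorem, $\lambda_k(X)\geq\sigma$ if and only if $f^\top Xf\geq\sigma|f|^2$ on some subspace of codimension at most $k-1$. We write $\|f\|_B^2=\sum_{x\in B}f(x)^2$.

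\begin{lemma}\label{lem:minmax}
Let $\sigma=\sigma_k(G,B)$. Then $\sigma\leq2d_{\max}$, and there is a subspace $W\subseteq\R^V$ of codimension at most $k-1$ on which $\cE(f)\geq\sigma\|f\|_B^2$. In a family of functions whose supports are pairwise disjoint and nonadjacent, at most $k-1$ members satisfy $\cE(f)<\sigma\|f\|_B^2$.
\end{lemma}

\begin{proof}
Extending $\varphi\in\R^B$ by zero gives the first claim. For $W$, take the functions whose restrictions to $B$ are orthogonal to the first $k-1$ eigenvectors of $\Lambda$. If $k$ members of the family satisfied the strict inequality, then so would all their nontrivial linear combinations. One of these lies in $W$, a contradiction.
\end{proof}

\subsection{The $\infty\to1$ norm}
For a real $m\times m$ matrix $Z$, let
\[\io{Z}=\max\{\varphi^\top Z\varphi':\varphi,\varphi'\in\{\pm1\}^m\}.\]
If $Z\succeq0$, the Cauchy--Schwarz inequality shows that the maximum is attained with $\varphi=\varphi'$.

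Grothendieck's factorization theorem (see \cite{Tro09}) states that $Z=D_1Z'D_2$, where $D_1,D_2$ are nonnegative diagonal matrices with $\Tr D_i^2=1$ and the operator norm of $Z'$ satisfies $\|Z'\|\leq2\io{Z}$. Taking $D=\|Z'\|(D_1^2+D_2^2)/2$ gives the following form of it.

\begin{theorem}\label{thm:groth}
For every real symmetric matrix $Z$ there is a nonnegative diagonal matrix $D$ such that $-D\preceq Z\preceq D$ and $\Tr D\leq2\io{Z}$.
\end{theorem}

We also need a standard martingale estimate.

\begin{lemma}\label{lem:conc}
Let $b_1,\dots,b_\tau$ be random vectors in $\R^m$, adapted to a filtration $(\cF_t)$, each of the form $\delta_i-\delta_j$ (possibly zero). Put $\Sigma_t=\E[b_tb_t^\top\mid\cF_{t-1}]$, and suppose that $\sum_t\Tr\Sigma_t\leq16\rho m$ always holds. Then, with probability at least $3/4$,
\[\Big\|\sum_t(b_tb_t^\top-\Sigma_t)\Big\|_{\infty\to1}\leq131\sqrt\rho\,m.\]
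\end{lemma}

\begin{proof}
Fix $\varphi,\varphi'\in\{\pm1\}^m$ and let $Y_t=\varphi^\top b_tb_t^\top\varphi'$. Then $|Y_t|\leq4$ and $Y_t^2\leq8|b_t|^2$, so $\sum_t\E[Y_t^2\mid\cF_{t-1}]\leq128\rho m$. Put $s=\rho^{-1/2}$. Since $e^y\leq1+y+y^2$ for $|y|\leq1$, the random variable
\[\exp\Big(s\sum_t\big(Y_t-\E[Y_t\mid\cF_{t-1}]\big)-s^2\sum_t\E[Y_t^2\mid\cF_{t-1}]\Big)\]
has expectation at most $1$. By Markov's inequality, the first sum exceeds $131\sqrt\rho\,m$ with probability at most $e^{-3m}$. There are $4^m$ pairs $\varphi,\varphi'$, and $4^me^{-3m}\leq1/4$.
\end{proof}

\section{From graphs to networks of hubs}\label{sec:3}

In this section we replace the boundary by a smaller set of terminals, each of which has conductance of order $K$ to the others.

\begin{proposition}\label{prop:hubs}
Let $G$ be a graph with at least one edge and with boundary $B$, and let $\sigma=\sigma_k(G,B)$. Let $K\geq3d_{\max}$, and let $m\geq k$ be an integer with
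\[300Km\leq\sigma|B|.\]
Then $G$ has $m$ disjoint connected vertex sets with the following property. If each of them is contracted to a terminal and loops are removed, then the resulting network satisfies
\begin{equation}\label{eq:hubs}
\Lambda_{ii}\leq8K\ \text{ for every terminal }i,\qquad\lambda_k(\Lambda)\geq K/12.
\end{equation}
\end{proposition}

\begin{proof}
Components that miss $B$ play no role, so we assume that there are none. The form
\[Q(f,f')=\cE(f,f')+\sigma\sum_{x\in B}f(x)f'(x)\]
is then positive definite. For $S\subseteq V$, let $p_S$ minimize $Q(f)=Q(f,f)$ among the functions equal to $1$ on $S$, and put $\capa(S)=Q(p_S)$. Truncation shows that $0\leq p_S\leq1$. We have $Q(p_S,f)=\langle\nu_S,f\rangle$, where $\nu_S=Lp_S+\sigma\mathbf1_Bp_S$ is nonnegative and supported on $S$. Taking $f=p_S$ and $f=1$ gives
\begin{equation}\label{eq:cap}
\capa(S)=\sum_x\nu_S(x)=\sigma\sum_{x\in B}p_S(x)\geq\sigma|S\cap B|.
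\end{equation}
Raising one value of $p_S$ to $1$ increases $Q$ by at most $d_{\max}+\sigma\leq K$. So adding a vertex to $S$ increases its capacity by at most $K$. It follows that every connected set of capacity at least $K$ contains a connected set whose capacity lies in $[K,2K]$.

\medskip\noindent{\bf Stage 1: choosing $2m$ sets.}
We construct connected sets $S_1,\dots,S_{2m}$, with $p_i=p_{S_i}$ and $\nu_i=\nu_{S_i}$, such that
\begin{equation}\label{eq:greedy}
K\leq\capa(S_i)\leq2K,\qquad\Phi_i:=\sum_{l<i}p_l<\frac14\ \text{ on }S_i.
\end{equation}
These sets are disjoint, because $\Phi_i\geq1$ on $S_l$ for $l<i$.

Suppose that $S_1,\dots,S_{i-1}$ have been chosen. Let $A_1,A_2,\dots$ be the components of the subgraph induced by $\{\Phi_i<1/4\}$. If one of them has capacity at least $K$, we can choose $S_i$ inside it. Suppose that none does, and let $\psi=(1/4-\Phi_i)_+$.

By \eqref{eq:cap} we have $\sigma\sum_B\Phi_i\leq4Km$. Hence at most $32Km/\sigma\leq|B|/2$ vertices of $B$ satisfy $\Phi_i>1/8$, and therefore
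\begin{equation}\label{eq:psilower}
\sigma\|\psi\|_B^2\geq\sigma|B|/128>2Km.
\end{equation}
On the other hand, put $\Psi=\min(\Phi_i,1/4)=1/4-\psi$. By \eqref{eq:trunc},
\[\cE(\psi)=\cE(\Psi)\leq Q(\Psi,\Phi_i)=\sum_{l<i}\langle\nu_l,\Psi\rangle\leq Km.\]
The functions $\psi_t=\psi\mathbf1_{A_t}$ have disjoint, nonadjacent supports, so $\sum_t\cE(\psi_t)=\cE(\psi)$. By Lemma~\ref{lem:minmax}, all but at most $k-1$ of them satisfy $\sigma\|\psi_t\|_B^2\leq\cE(\psi_t)$. By \eqref{eq:cap}, each of the others satisfies $\sigma\|\psi_t\|_B^2\leq\sigma|A_t\cap B|/16\leq K/16$. Thus
\[\sigma\|\psi\|_B^2\leq Km+(k-1)K/16\leq2Km,\]
which contradicts \eqref{eq:psilower}.

\medskip\noindent{\bf Stage 2: the lower bound.}
The Gram matrix $(Q(p_i,p_l))_{i,l}$ has nonnegative entries. By \eqref{eq:greedy}, their sum is
\[\sum_i\capa(S_i)+2\sum_i\langle\nu_i,\Phi_i\rangle\leq\frac32\sum_i\capa(S_i)\leq6Km.\]
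So there is a set $I$ of $m$ indices whose rows have sum at most $6K$. We contract the sets $S_i$ with $i\in I$. The bound on the row sums gives $Q(\sum_{i\in I}a_ip_i)\leq6K|a|^2$ for all $a\in\R^I$.

Let $f_a$ be the harmonic extension of $a$ in the contracted network, viewed as a function on $V$. It equals $a_i$ on $S_i$, and $\cE(f_a)=a^\top\Lambda a$. Hence
\[K|a|^2\leq\sum_{i\in I}\capa(S_i)a_i^2=Q\Big(f_a,\sum_{i\in I}a_ip_i\Big)\leq Q(f_a)^{1/2}(6K)^{1/2}|a|,\]
so $Q(f_a)\geq K|a|^2/6$. Let $W$ be as in Lemma~\ref{lem:minmax}. The vectors $a$ with $f_a\in W$ form a subspace of codimension at most $k-1$, and they satisfy $Q(f_a)\leq2\cE(f_a)$. This proves that $\lambda_k(\Lambda)\geq K/12$.

\medskip\noindent{\bf Stage 3: the upper bound.}
Fix $i\in I$, and put $w=p_i-\Phi_i$ and $\chi=(w-1/4)_+$. By \eqref{eq:greedy}, $\chi\geq1/2$ on $S_i$. If $l<i$, then $w\leq0$ on $S_l$. If $l>i$, then $w\leq p_i\leq\Phi_l<1/4$ on $S_l$. So $\chi$ vanishes on every $S_l$ with $l\neq i$. Since $0\leq\chi\leq1$ and $\chi w\geq0$, inequality \eqref{eq:trunc} gives
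\[\cE(\chi)\leq Q(\chi,w)\leq\langle\nu_i,\chi\rangle\leq2K.\]
The function $\min(2\chi,1)$ is an extension of $\delta_i$ with energy at most $8K$. Hence $\Lambda_{ii}\leq8K$.
\end{proof}

\section{From networks to disjoint paths}\label{sec:4}

A \emph{linkage} in a network is a list of paths, each joining two distinct terminals and containing no other terminal, such that no two of them share an inner vertex. Its \emph{graph} is the multigraph on the terminals with one edge for each path. We write $L_H$ for the Laplacian of a multigraph $H$.

\begin{proposition}\label{prop:paths}
Let $N$ be a network with $m\geq2k$ terminals that satisfies \eqref{eq:hubs}, and let its inner vertices have degree at most $d$. Assume that either
\begin{enumerate}[\rm(a)]
\item $K\geq\rho^{3/2}d\log(m+1)$, or
\item $d\leq3$ and $K\geq\rho^{3/2}$.
\end{enumerate}
Then there are a linkage with graph $H$ and a symmetric matrix $A$ such that
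\begin{equation}\label{eq:approx}
0\preceq A\preceq32\rho I,\qquad\lambda_k(A)\geq\frac{\rho}{12},\qquad\io{L_H-A}\leq700\sqrt\rho\,m.
\end{equation}
\end{proposition}

Both cases use the same matrix $A$. A \emph{slot} is a pair $(i,e)$ consisting of a terminal and an edge incident with it. Let $M$ be the number of slots. Then
\[M\geq\Tr\Lambda\geq(m-k+1)K/12\geq mK/24.\]
Put $\tau=\lceil\rho M/(2K)\rceil$ and $A=(2\tau/M)\Lambda$. Since $\rho M/(2K)\geq1$, we have
\begin{equation}\label{eq:tau}
\frac{\rho}{K}\leq\frac{2\tau}{M}\leq\frac{2\rho}{K}.
\end{equation}
By \eqref{eq:hubs}, $A$ has the first two properties in \eqref{eq:approx}, and $\Tr A\leq16\rho m$. It remains to construct the linkage.

\subsection{Independent paths}
The next lemma is a boundary version of the localization estimate for electrical flows, which is due to Schild, Rao and Srivastava \cite{SRS18} and was sharpened in \cite{GNS26}. It follows from a familiar entropy argument.

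\begin{lemma}\label{lem:entropy}
For an edge $e=xy$, let $w(e)=\sum_{i\in T}|\omega_i(x)-\omega_i(y)|$. Then
\[\sum_ew(e)^2\leq3\log(m+1)\Tr\Lambda.\]
\end{lemma}

\begin{proof}
Put $q_i=\omega_i+1/m$. For every edge $xy$ we have $\sum_i\max(q_i(x),q_i(y))\leq3$. Also $(s-t)^2/\max(s,t)\leq(s-t)(\log s-\log t)$ for $s,t>0$. By the Cauchy--Schwarz inequality,
\[w(xy)^2\leq3\sum_i\big(\omega_i(x)-\omega_i(y)\big)\big(\log q_i(x)-\log q_i(y)\big).\]
Summing over the edges gives $\sum_ew(e)^2\leq3\sum_i\cE(\omega_i,\log q_i)$. On $T$, the function $\log q_i$ differs from $\log(m+1)\delta_i$ by a constant. So \eqref{eq:green} gives $\cE(\omega_i,\log q_i)=\log(m+1)\Lambda_{ii}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:paths}(a)]
For each terminal $i$, consider the flow that sends $\omega_i(x)-\omega_i(y)$ units along each edge $xy$ with $\omega_i(x)>\omega_i(y)$. This flow is acyclic and is conserved at inner vertices. It does not enter $i$ and does not leave any other terminal. So it decomposes into weighted paths starting at $i$. By \eqref{eq:entries}, those ending at $j$ have total weight $-\Lambda_{ij}$. Taking all $i$ together, the paths have total weight $\Tr\Lambda\leq M$, and those containing an edge $e$ have total weight $w(e)$.

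Make $\tau$ independent trials. In each trial, choose a path with probability equal to its weight divided by $M$, and choose nothing with the remaining probability. Put $b_t=\delta_i-\delta_j$ if trial $t$ chooses a path from $i$ to $j$, and $b_t=0$ otherwise. By \eqref{eq:entries}, $\E b_tb_t^\top=2\Lambda/M$. Lemma~\ref{lem:conc} shows that, with probability at least $3/4$,
\[\Big\|\sum_tb_tb_t^\top-A\Big\|_{\infty\to1}\leq131\sqrt\rho\,m.\]

The paths through an inner vertex $v$ have total weight $\frac12\sum_{e\ni v}w(e)$. By Lemma~\ref{lem:entropy}, two given trials therefore share an inner vertex with probability at most
\[\frac1{M^2}\sum_{v\notin T}\Big(\frac12\sum_{e\ni v}w(e)\Big)^2\leq\frac{d}{2M^2}\sum_ew(e)^2\leq\frac{12dKm\log(m+1)}{M^2}.\]
By \eqref{eq:tau} and (a), the expected number of trials that share an inner vertex with another trial is at most $12\rho^2dm\log(m+1)/K\leq12\sqrt\rho\,m$. With probability at least $1/2$, there are at most $24\sqrt\rho\,m$ such trials.

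Take an outcome in which both events occur, and discard these trials. The remaining paths form a linkage. Since $\io{b_tb_t^\top}\leq4$, its graph satisfies $\io{L_H-A}\leq(131+96)\sqrt\rho\,m$.
\end{proof}

\subsection{Local estimates for the deleting walk}
For case (b) we choose the paths one after another and delete each from the network, so that they are automatically disjoint. We must show that the deletions do little damage. In the next lemma it is important that the law of the path does not depend on $\varphi$.

\begin{lemma}\label{lem:walk}
Let $N$ be a network whose inner vertices have degree at most $3$. Let $x$ be a terminal, or an inner vertex of degree at most $2$ whose component contains a terminal. Then there is a random path $\pi$ from $x$ to a terminal $J$, containing no other terminal, with the following properties.
\begin{enumerate}[\rm(1)]
\item $\Pr(J=j)=\omega_j(x)$ for every terminal $j$.
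\item Let $N_\pi$ be obtained from $N$ by deleting the non-terminal vertices of $\pi$. For every $\varphi\in[-1,1]^T$,
\[\E\exp\Big(\frac18\varphi^\top(\Lambda_N-\Lambda_{N_\pi})\varphi\Big)\leq1+\Var\varphi(J).\]
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the number of vertices. If $x$ is a terminal, take the trivial path. Otherwise let $N'=N-x$. Call a neighbor of $x$ \emph{live} if its component in $N'$ contains a terminal. There is at least one live neighbor. Given $\varphi$, let $u$ and $u'$ be its harmonic extensions in $N$ and $N'$, and put
\[\ell=\varphi^\top(\Lambda_N-\Lambda_{N'})\varphi=\cE_N(u)-\cE_{N'}(u').\]
We claim that there is a random live neighbor $y$, whose law does not depend on $\varphi$, such that
\begin{equation}\label{eq:step}
\E u'(y)=u(x),\qquad\ell\leq2v,\quad\text{where }v=\Var u'(y).
\end{equation}

Suppose first that there is only one live neighbor, and let $y$ be this neighbor. Then $u$ is obtained from $u'$ by assigning the value $u'(y)$ to $x$ and to the component of any other neighbor of $x$. Hence $u(x)=u'(y)$ and $\ell=0$.

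Suppose now that $x$ has two live neighbors $a$ and $b$. Let $\Gamma$ be the Green function of $N'$, and put
\[r_a=1+\Gamma(a,a)-\Gamma(a,b),\qquad r_b=1+\Gamma(b,b)-\Gamma(a,b).\]
Both numbers are at least $1$. Choose $y=a$ with probability $r_b/(r_a+r_b)$, and $y=b$ otherwise. Since $u$ is harmonic at $x$, we may put $\psi=u(a)-u(x)=u(x)-u(b)$. At the inner vertices of $N'$ we have $L_{N'}u=-\psi\delta_a+\psi\delta_b$, and therefore
\[u=u'-\psi\big(\Gamma(a,\cdot)-\Gamma(b,\cdot)\big)\quad\text{on }N'.\]
Evaluating at $a$ and $b$ gives
\[u'(a)-u(x)=\psi r_a,\qquad u'(b)-u(x)=-\psi r_b.\]
Thus $\E u'(y)=u(x)$ and $v=\psi^2r_ar_b$. The function $u-u'$ vanishes on $T$, so it is $\cE_{N'}$-orthogonal to $u'$. Hence
\[\ell=2\psi^2+\cE_{N'}(u-u')=\psi^2(r_a+r_b)\leq2\psi^2r_ar_b.\]
This proves \eqref{eq:step}.

The vertex $y$ is a terminal or has degree at most $2$ in $N'$. Let $\pi$ step from $x$ to $y$ and then follow the random path given by the induction hypothesis for $N'$ and $y$. Then $\E[\varphi(J)\mid y]=u'(y)$, so $\E\varphi(J)=u(x)$ for all $\varphi$. This is (1).

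For (2), let $\mathcal V=\Var\varphi(J)$. We have $v\leq\mathcal V\leq1$ and $\E\Var(\varphi(J)\mid y)=\mathcal V-v$. Also $e^{\ell/8}\leq e^{v/4}\leq1+v/2$. By induction, the expectation in (2) is at most
\[(1+v/2)(1+\mathcal V-v)\leq1+\mathcal V.\qedhere\]
\end{proof}

We next start the walk from a terminal. Let $N$ be as in Lemma~\ref{lem:walk}, and let $(i,e)$ be a slot with $e=ix$. Put $N'=N-e$. To \emph{activate} the slot means the following.
\begin{itemize}
\item If the component of $x$ in $N'$ contains no terminal, do nothing.
\item Otherwise put $r=\Gamma(x,x)$, where $\Gamma$ is the Green function of $N'$. With probability $r/(1+r)$, do nothing. With probability $1/(1+r)$, choose the path $\pi$ from $x$ to $J$ given by Lemma~\ref{lem:walk} in $N'$, and delete $e$ and the non-terminal vertices of $\pi$.
\end{itemize}
Let $N^+$ be the resulting network. Put $b=\delta_i-\delta_J$ if a path was chosen, and $b=0$ otherwise.

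\begin{lemma}\label{lem:slot}
For every terminal $j\neq i$ we have $\Pr(b=\delta_i-\delta_j)=\omega_j(x)$, where $\omega_j$ is computed in $N$. For every $\varphi\in[-1,1]^T$,
\[\E\exp\Big(\frac18\varphi^\top(\Lambda_N-\Lambda_{N^+})\varphi\Big)\leq1+\E(\varphi^\top b)^2.\]
\end{lemma}

\begin{proof}
In the first case $\omega_j(x)=\omega_j(i)=0$, and both claims are clear. In the second case, let $u$ and $u'$ be the harmonic extensions of $\varphi$ in $N$ and $N'$, and put $\psi=u(x)-\varphi(i)$. As in the previous proof, $u=u'-\psi\Gamma(x,\cdot)$. Hence
\[z:=u'(x)-\varphi(i)=(1+r)\psi,\qquad\varphi^\top(\Lambda_N-\Lambda_{N'})\varphi=(1+r)\psi^2\leq z^2.\]
For $\varphi=\delta_j$, the first identity reads $u'(x)=(1+r)\omega_j(x)$. Together with Lemma~\ref{lem:walk}(1), this proves the first claim.

If no path is chosen, the exponential equals $1$. Now condition on a path being chosen, and put $\mathcal V=\Var\varphi(J)\leq1$. Since $z^2\leq4$, we have $e^{z^2/8}\leq1+z^2/4$. By Lemma~\ref{lem:walk}(2), the conditional expectation of the exponential is at most
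\[(1+z^2/4)(1+\mathcal V)\leq1+\mathcal V+z^2=1+\E\big(\varphi(J)-\varphi(i)\big)^2.\qedhere\]
\end{proof}

\subsection{Global estimates}

\begin{proof}[Proof of Proposition~\ref{prop:paths}(b)]
Let $N_0=N$. For $t=1,\dots,\tau$, choose one of the $M$ slots of $N_0$ uniformly at random. If its edge is still present in $N_{t-1}$, activate it there, and call the resulting network and vector $N_t$ and $b_t$. Otherwise put $N_t=N_{t-1}$ and $b_t=0$. Let $\cF_t$ record the first $t$ rounds, and write $\Lambda_t=\Lambda_{N_t}$. Then $\Lambda=\Lambda_0\succeq\Lambda_1\succeq\cdots$.

Each round with $b_t\neq0$ produces a path between two distinct terminals, and its inner vertices are deleted. So these paths form a linkage, whose graph $H$ satisfies $L_H=\sum_tb_tb_t^\top$. By Lemma~\ref{lem:slot} and \eqref{eq:entries},
\[\Sigma_t:=\E[b_tb_t^\top\mid\cF_{t-1}]=\frac2M\Lambda_{t-1}.\]
In particular $\sum_t\Tr\Sigma_t\leq\Tr A\leq16\rho m$. By Lemma~\ref{lem:conc}, with probability at least $3/4$,
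\begin{equation}\label{eq:noise}
\Big\|L_H-\sum_t\Sigma_t\Big\|_{\infty\to1}\leq131\sqrt\rho\,m.
\end{equation}

Fix $\varphi\in\{\pm1\}^m$. Lemma~\ref{lem:slot} and the bound $\Lambda_{t-1}\preceq16KI$ give
\[\E\Big[\exp\Big(\frac18\varphi^\top(\Lambda_{t-1}-\Lambda_t)\varphi\Big)\Bigm|\cF_{t-1}\Big]\leq1+\varphi^\top\Sigma_t\varphi\leq1+\frac{32Km}{M}.\]
Iterating this and using \eqref{eq:tau}, we obtain
\[\E\exp\Big(\frac18\varphi^\top(\Lambda_0-\Lambda_\tau)\varphi\Big)\leq e^{32\rho m}.\]
So $\varphi^\top(\Lambda_0-\Lambda_\tau)\varphi$ exceeds $280\rho m$ with probability at most $e^{-3\rho m}$. With probability at least $3/4$, this happens for none of the $2^m$ vectors $\varphi$. Since
\[0\preceq A-\sum_t\Sigma_t\preceq\frac{2\rho}{K}(\Lambda_0-\Lambda_\tau),\]
we then have
\[\Big\|A-\sum_t\Sigma_t\Big\|_{\infty\to1}\leq\frac{560\rho^2m}{K}\leq560\sqrt\rho\,m.\]
With positive probability, this inequality and \eqref{eq:noise} both hold, and they imply \eqref{eq:approx}.
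\end{proof}

\section{The transfer principle}\label{sec:5}

We now turn the approximation \eqref{eq:approx} into an eigenvalue bound by discarding some vertices. Grothendieck factorization is used in a similar way for sparse random graphs in \cite{LLV17}, and the choice of $U$ below is a form of the usual pruning of expanders.

\begin{lemma}\label{lem:prune}
Let $H$ be a loopless multigraph with $m\geq2k$ vertices, and suppose that \eqref{eq:approx} holds for some symmetric matrix $A$. Then $H$ has a simple subgraph $H_1$ with $|H_1|\geq m/2$, maximum degree at most $d_0$, and $\lambda_k(H_1)\geq10^{-7}$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:groth}, there is a nonnegative diagonal matrix $D$, with entries $D_i$, such that
\[-D\preceq L_H-A\preceq D,\qquad\Tr D\leq1400\sqrt\rho\,m.\]
Write $D(S)=\sum_{i\in S}D_i$, and let $e(S,S')$ count the edges of $H$ between $S$ and $S'$. Put $\eta=\rho/48$, and choose $U\subseteq V(H)$ to minimize
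\[e(U,U^c)+2D(U)+\eta|U^c|.\]
Comparison with $V(H)$ gives $\eta|U^c|\leq2\Tr D$. As $\rho=10^{12}$, it follows that $|U|\geq m/2\geq k$. For $S\subseteq U$, comparison with $U\setminus S$ gives
\begin{equation}\label{eq:prune}
e(S,U^c)+2D(S)\leq e(S,U\setminus S)+\eta|S|.
\end{equation}
We have $\deg_H(i)\leq A_{ii}+D_i\leq32\rho+D_i$. For $i\in U$, inequality \eqref{eq:prune} with $S=\{i\}$ gives $2D_i\leq\deg_H(i)+\eta$. Hence $D_i\leq33\rho$ and $\deg_H(i)\leq65\rho=d_0$.

Let $f\in\R^U$ be nonzero, extend it by zero, and write $\cE_{H[U]}(f)=y\rho|f|^2$. Apply \eqref{eq:prune} to the sets $\{f^2>t\}$ and integrate over $t>0$. With the Cauchy--Schwarz inequality, this gives
\begin{align*}
\sum_{i\in U}\big(e(\{i\},U^c)+D_i\big)f(i)^2
&\leq\sum_{ij\in E(H[U])}|f(i)^2-f(j)^2|+\eta|f|^2\\
&\leq\Big(\sqrt{130y}+\frac1{48}\Big)\rho|f|^2.
\end{align*}
The left side equals $f^\top(L_H+D)f-\cE_{H[U]}(f)$. Therefore
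\[f^\top Af\leq f^\top(L_H+D)f\leq\Big(y+\sqrt{130y}+\frac1{48}\Big)\rho|f|^2.\]
On a subspace of $\R^U$ of codimension at most $k-1$, we have $f^\top Af\geq\rho|f|^2/12$. On this subspace $y+\sqrt{130y}\geq1/16$, so $y\geq10^{-5}$. Thus $\lambda_k(H[U])\geq10^{-5}\rho$.

Let $H_1$ be the underlying simple graph of $H[U]$. Since no edge has multiplicity above $65\rho$, we get $\lambda_k(H_1)\geq10^{-5}/65\geq10^{-7}$.
\end{proof}

\begin{lemma}\label{lem:cubic}
Let $H_1$ be a graph with maximum degree at most $d_0$ and $\lambda_k(H_1)\geq10^{-7}$. If $H_1$ is a minor of a subcubic graph $G$, then $G$ has a subcubic $k$-expander minor $H_2$ with $|H_2|\geq|H_1|$.
\end{lemma}

\begin{proof}
Take a subgraph of $G$ consisting of disjoint trees $T_i$, for $i\in V(H_1)$, and one edge between $T_i$ and $T_j$ for each edge $ij$ of $H_1$. As long as some tree edge has an endpoint of degree at most $2$, contract it. The graph stays simple and subcubic. Let $H_2$ be the final graph. Each $T_i$ is now a single vertex, or else all its vertices have degree $3$ in $H_2$, in which case $|T_i|+2$ edges leave it. So $|T_i|\leq d_0$.

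Choose a root in each tree. For a function $f$ on $H_2$, let $\bar f(i)$ be its value at the root of $T_i$. Each edge of $H_1$ corresponds to a path of length at most $2d_0$ between two roots, and each edge of $H_2$ lies on at most $d_0$ of these paths. Hence
\[\cE_{H_1}(\bar f)\leq2d_0^2\,\cE_{H_2}(f).\]
Comparing each vertex with its root gives
\[|f|^2\leq2d_0|\bar f|^2+2d_0^2\,\cE_{H_2}(f).\]
For $f$ in a subspace of codimension at most $k-1$ we have $|\bar f|^2\leq10^7\cE_{H_1}(\bar f)$, and then $|f|^2\leq10^8d_0^3\,\cE_{H_2}(f)$. Thus $\lambda_k(H_2)\geq\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:principle}]
For part (1) put $K(m)=\rho^{3/2}d_{\max}\log(m+2)$, and for part (2) put $K(m)=\rho^{3/2}$. In both cases $K(m)\geq3d_{\max}$. Let $m\geq0$ be the largest integer with
\[300\,m\,K(m)\leq\sigma_k(G,B)|B|.\]
We claim that $G$ has a $k$-expander minor $H$ with $|H|\geq m/2$, and that $H$ can be taken subcubic in part (2).

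If $m<2k$, let $H$ consist of one edge and $k-2$ isolated vertices. This is a subgraph of $G$ with $|H|=k$ and $\lambda_k(H)=2$.

If $m\geq2k$, apply Proposition~\ref{prop:hubs} with $K=K(m)$. The inner vertices of the resulting network have degree at most $d_{\max}$, so Proposition~\ref{prop:paths} gives a linkage whose graph satisfies \eqref{eq:approx}. Every simple subgraph of this graph is a minor of $G$, because the hubs are disjoint and connected and the paths share no inner vertex. Lemma~\ref{lem:prune} now gives the required $k$-expander. In part (2) we then apply Lemma~\ref{lem:cubic}. This proves the claim.

By the maximality of $m$,
\[\sigma_k(G,B)|B|<300(m+1)K(m+1)\leq300(2|H|+1)K(2|H|+1).\]
Since $|H|\geq2$, both assertions follow.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and the corollaries}\label{sec:6}

We bound the order of a $k$-expander by cutting it into small parts. For $a\geq1$, say that a graph has \emph{$a$-sparse cuts} if each of its subgraphs with $s\geq2$ vertices has a nonempty vertex set $S$, with $|S|\leq s/2$, that is joined to the rest of the subgraph by at most $a|S|/\sqrt s$ edges.

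\begin{lemma}\label{lem:parts}
Let $H$ be a $k$-expander with $n$ vertices. Suppose that deleting at most $\alpha n/16$ edges from $H$ leaves a graph with $a$-sparse cuts. Then $n\leq Ca^2k$.
\end{lemma}

\begin{proof}
Put $r=(64a/\alpha)^2$. After deleting the given edges, repeatedly split any part with more than $r$ vertices along a sparse cut, and charge the cut edges evenly to the vertices of the set $S$. When a part of size $s>r$ is split, each charged vertex receives at most $a/\sqrt s$ and moves to a part of size at most $s/2$. So each vertex receives at most $4a/\sqrt r=\alpha/16$ in total. We obtain a partition of $V(H)$ into parts of size at most $r$, with at most $\alpha n/8$ edges of $H$ between different parts.

Call a part $P$ \emph{good} if $e(P,P^c)<\alpha|P|/2$. A nonzero linear combination $f=\sum c_P\mathbf1_P$ of the indicators of good parts satisfies
\[\cE(f)\leq2\sum c_P^2\,e(P,P^c)<\alpha|f|^2.\]
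Hence there are at most $k-1$ good parts. The other parts cover at most $(2/\alpha)\cdot2\cdot\alpha n/8=n/2$ vertices. Thus $n\leq2rk$.
\end{proof}

\begin{lemma}\label{lem:sep}
Let $H$ have maximum degree at most $d_0$, and let $a\geq1$. Suppose that every subgraph of $H$ with $s$ vertices has a set of at most $a\sqrt s$ vertices whose removal leaves components with at most $3s/4$ vertices each. Then $H$ has $8d_0a$-sparse cuts.
\end{lemma}

\begin{proof}
If $a\sqrt s>s/8$, let $S$ be a single vertex. Otherwise some union $X$ of the components has between $s/8$ and $3s/4$ vertices, and at most $d_0a\sqrt s$ edges leave $X$. Let $S$ be the smaller of $X$ and its complement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $H\in\cC$ is a $k$-expander, then $\sigma_k(H,V(H))\geq\alpha$ and its maximum degree is at most $d_0$. This gives both lower bounds, with $c=\alpha/d_0$. The upper bounds follow from Theorem~\ref{thm:principle}, since $\cC$ is minor-closed.

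For the last assertion, let $H\in\cC_3$ be a $k$-expander. By Theorem~\ref{thm:principle}(2), every subgraph $F$ of $H$ with $s\geq2$ vertices satisfies $\lambda_2(F)\leq C\xi_2(\cC_3)/s$. By Cheeger's inequality, $F$ has a nonempty set $S$ with $|S|\leq s/2$ that is left by at most $\sqrt{6\lambda_2(F)}\,|S|$ edges. So $H$ has $C\sqrt{\xi_2(\cC_3)}$-sparse cuts, and Lemma~\ref{lem:parts} gives $|H|\leq Ck\,\xi_2(\cC_3)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:clique}]
Conroy, Le and Spalding-Jamieson \cite[Theorem 1]{CLS26} proved that a $K_h$-minor-free graph with $s$ vertices has a set of at most $16h\sqrt s$ vertices whose removal leaves components with at most $3s/4$ vertices each. By Lemmas~\ref{lem:parts} and~\ref{lem:sep}, a $K_h$-minor-free $k$-expander has at most $Ch^2k$ vertices. Now apply Theorem~\ref{thm:principle}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sparse}]
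A $2$-expander has edge expansion at least $\alpha/2$ and maximum degree at most $d_0$. By a theorem of Chuzhoy and Nimavat \cite{CN19} and of Krivelevich and Nenadov \cite[Theorem 8.1]{Kri19}, such a graph with $n$ vertices contains as a minor every graph with at most $cn/\log n$ vertices and edges in total. So the class $\cC$ of $F$-minor-free graphs satisfies $\xi_2(\cC)\leq Cs\log s$. Both bounds now follow from Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:genus}]
Suppose first that $G$ is subcubic. By Theorem~\ref{thm:principle}(2), it suffices to show that a subcubic $k$-expander $H$ of Euler genus at most $\gamma$ has order $n\leq C(\gamma+k)$. By the planarization theorem of Djidjev and Venkatesan \cite{DV95}, which covers orientable and nonorientable surfaces, $H$ can be made planar by deleting at most $C\sqrt{\gamma n}$ edges. If this number exceeds $\alpha n/16$, then $n\leq C\gamma$. Otherwise, the planar separator theorem \cite{LT79} and Lemma~\ref{lem:sep} show that the remaining graph has $C$-sparse cuts. Lemma~\ref{lem:parts} then gives $n\leq Ck$.

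For general $G$ we reduce the degrees with binary trees, as in \cite{SJ25,KS26}. Let $v$ be a vertex of degree $d_v\geq1$, and put $p=\lceil\log_2d_v\rceil$. Replace $v$ by the subtree $T_v$ of the complete binary tree of depth $p$ that is spanned by the root and the $d_v$ leftmost leaves. Identify $v$ with the root, and attach the edges at $v$ to the leaves in their cyclic order. The resulting graph $G^*$ is subcubic and embeds in the same surface as $G$.

Let $f$ be a function on $G^*$, and let $z$ be a leaf of $T_v$. Let $f_1,\dots,f_p$ be the increments of $f$ along the path from $v$ to $z$. By the Cauchy--Schwarz inequality,
\[(f(z)-f(v))^2\leq2^p\sum_{j=1}^p2^{j-p}f_j^2.\]
An edge at depth $j$ lies above at most $2^{p-j}$ leaves. Summing over the leaves therefore gives
\[\sum_z(f(z)-f(v))^2\leq2^p\cE_{T_v}(f)\leq2d_{\max}\cE_{T_v}(f).\]
If an edge $vw$ of $G$ is attached to the leaves $z$ and $z'$, then
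\[(f(v)-f(w))^2\leq3\big((f(v)-f(z))^2+(f(z)-f(z'))^2+(f(z')-f(w))^2\big).\]
Hence $\cE_G(f|_V)\leq6d_{\max}\cE_{G^*}(f)$. It follows that $\sigma_k(G,B)\leq6d_{\max}\sigma_k(G^*,B)$, and the subcubic case completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC18} O. Amini and D. Cohen-Steiner, A transfer principle and applications to eigenvalue estimates for graphs, \emph{Comment. Math. Helv.} 93 (2018), 203--223.

\bibitem{BLR10} P. Biswal, J. R. Lee and S. Rao, Eigenvalue bounds, spectral partitioning, and metrical deformations via flows, \emph{J. ACM} 57 (2010), Art. 13.

\bibitem{CN19} J. Chuzhoy and R. Nimavat, Large minors in expanders, arXiv:1901.09349.

\bibitem{CLS26} J. Conroy, H. Le and J. Spalding-Jamieson, $K_h$-minor-free graphs have balanced separators of size $O(h\sqrt n)$, arXiv:2611.00663.

\bibitem{DV95} H. N. Djidjev and S. M. Venkatesan, Planarization of graphs embedded on surfaces, in \emph{Graph-Theoretic Concepts in Computer Science}, Lecture Notes in Comput. Sci. 1017, Springer, 1995, 62--72.

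\bibitem{GNY04} A. Grigor'yan, Y. Netrusov and S.-T. Yau, Eigenvalues of elliptic operators and geometric applications, in \emph{Surveys in Differential Geometry} IX, Int. Press, 2004, 147--217.

\bibitem{GNS26} O. Gurel-Gurevich, A. Nachmias and S. Sachdeva, A tight bound on localization of electrical flows, preprint, 2026.

\bibitem{Has11} A. Hassannezhad, Conformal upper bounds for the eigenvalues of the Laplacian and Steklov problem, \emph{J. Funct. Anal.} 261 (2011), 3419--3436.

\bibitem{HM20} A. Hassannezhad and L. Miclo, Higher order Cheeger inequalities for Steklov eigenvalues, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 53 (2020), 43--88.

\bibitem{HHW17} B. Hua, Y. Huang and Z. Wang, First eigenvalue estimates of Dirichlet-to-Neumann operators on graphs, \emph{Calc. Var. Partial Differential Equations} 56 (2017), Paper No. 178.

\bibitem{Kel06} J. A. Kelner, Spectral partitioning, eigenvalue bounds, and circle packings for graphs of bounded genus, \emph{SIAM J. Comput.} 35 (2006), 882--902.

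\bibitem{KLPT11} J. A. Kelner, J. R. Lee, G. N. Price and S.-H. Teng, Metric uniformization and spectral bounds for graphs, \emph{Geom. Funct. Anal.} 21 (2011), 1117--1143.

\bibitem{KS26} B. Kolbe and J. Spalding-Jamieson, On eigenvalue bounds for bounded genus graphs and minor-free graphs, arXiv:2608.27179.

\bibitem{Kri19} M. Krivelevich, Expanders -- how to find them, and what to find in them, in \emph{Surveys in Combinatorics 2019}, Cambridge Univ. Press, 2019; arXiv:1812.11562.

\bibitem{Law87} G. F. Lawler, Loop-erased self-avoiding random walk and the Laplacian random walk, \emph{J. Phys. A} 20 (1987), 4565--4568.

\bibitem{LLV17} C. M. Le, E. Levina and R. Vershynin, Concentration and regularization of random graphs, \emph{Random Structures Algorithms} 51 (2017), 538--561.

\bibitem{LS18} H. Li and A. Schild, Spectral subspace sparsification, in \emph{Proc. 59th IEEE Symposium on Foundations of Computer Science}, 2018.

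\bibitem{LZ25} H. Lin and D. Zhao, The first Steklov eigenvalue of planar graphs and beyond, \emph{J. Lond. Math. Soc. (2)} 112 (2025), Paper No. e70238.

\bibitem{LT79} R. J. Lipton and R. E. Tarjan, A separator theorem for planar graphs, \emph{SIAM J. Appl. Math.} 36 (1979), 177--189.

\bibitem{Mor94} M. Morgenstern, Existence and explicit constructions of $q+1$ regular Ramanujan graphs for every prime power $q$, \emph{J. Combin. Theory Ser. B} 62 (1994), 44--62.

\bibitem{SRS18} A. Schild, S. Rao and N. Srivastava, Localization of electrical flows, in \emph{Proc. 29th ACM-SIAM Symposium on Discrete Algorithms}, 2018.

\bibitem{SS05} O. Schramm and S. Sheffield, Harmonic explorer and its convergence to $\mathrm{SLE}_4$, \emph{Ann. Probab.} 33 (2005), 2127--2148.

\bibitem{SJ25} J. Spalding-Jamieson, Reweighted spectral partitioning works: a simple algorithm for vertex separators in special graph classes, arXiv:2506.01228.

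\bibitem{ST07} D. A. Spielman and S.-H. Teng, Spectral partitioning works: planar graphs and finite element meshes, \emph{Linear Algebra Appl.} 421 (2007), 284--305.

\bibitem{Tro09} J. A. Tropp, Column subset selection, matrix factorization, and eigenvalue optimization, in \emph{Proc. 20th ACM-SIAM Symposium on Discrete Algorithms}, 2009; arXiv:0806.4404.

\bibitem{ZZ26} X. Zhan and J.-X. Zhou, A transfer principle for Steklov eigenvalue estimates of graphs, arXiv:2608.17264.

\end{thebibliography}

\end{document}
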